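\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{unnumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}

\title{Prescribed torsion in homology: sharp vertex bounds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that, for all $d\ge2$ and $n\ge d+4$, every abelian group of order at most $\exp(c\binom{n-2}{d})$ is $H_{d-1}$ of a $d$-dimensional $\Q$-acyclic complex on $n$ vertices. Apart from the value of $c$, this is best possible for every $n$ and $d$. It determines Newman's function $T_d(G)$, uniformly in $G$, up to a factor that tends to $1$ as $d\to\infty$, and it answers his question about $\Q$-acyclic complexes. It also shows that the logarithm of the number of homotopy types on $n$ vertices has order $2^n/\sqrt n$. For fixed $d$ and groups with few generators, cyclic groups in particular, we show that the smallest $\Q$-acyclic realization has $(1+o(1))(d!\log|G|/\kappa_d)^{1/d}$ vertices, where $\kappa_d=\frac12\log d+O(1)$.
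\end{abstract}

\section{Introduction}

Write $A_T$ for the torsion subgroup of an abelian group $A$. For a finite abelian group $G$, let $r(G)$ be its least number of generators and let $r_p(G)=\dim_{\F_p}G/pG$. Logarithms are natural unless a base is shown. Following Kalai \cite{Kalai}, a $d$-dimensional simplicial complex $X$ is \emph{$\Q$-acyclic} if its $(d-1)$-skeleton is complete, $H_d(X)=0$, and $H_{d-1}(X)$ is finite. Kalai discovered that these complexes can carry enormous torsion, and he also bounded it.

\begin{unnumtheorem}[Kalai \cite{Kalai}; see \cite{Newman} for this form]
Every simplicial complex $X$ on $n$ vertices satisfies
\begin{equation}\label{kalai}
\log|H_{d-1}(X)_T|\le \tfrac12\log(d+1)\binom{n-2}{d}.
\end{equation}
\end{unnumtheorem}

Typical complexes come close to this bound. M\'esz\'aros \cite{Meszaros} showed that for determinantal random $\Q$-acyclic complexes, $\log|H_{d-1}|/\binom nd$ converges in probability to a constant between $\frac12\log\frac{d+1}{e}$ and $\frac12\log(d+1)$. Such results do not say which groups occur.

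That problem was taken up by Newman \cite{Newman}. For $d\ge2$, let $T_d(G)$ be the least number of vertices of a complex with $H_{d-1}(X)_T\cong G$. Let $Q_d(G)\ge T_d(G)$ be the same minimum over $d$-dimensional $\Q$-acyclic complexes. Newman proved that
\[
c_d(\log|G|)^{1/d}\le T_d(G)\le C_d(\log|G|)^{1/d},
\]
and asked whether $Q_d(G)$ obeys such an upper bound too \cite[Question 2]{Newman}. The best constant we know of is $C_d=50d$, from his thesis \cite{Thesis} (see \cite[Section 4]{Homotopy}). It realizes all groups with $\log|G|\le(n/50d)^d$ on $n$ vertices, which falls short of \eqref{kalai} by a factor exponential in $d$. In \cite{Homotopy} he conjectured that $C_d=(1+o(1))d/(e\log2)$ suffices. Our main theorem removes the exponential loss, for all $n$ and $d$ at once.

\begin{theorem}\label{main}
There is an absolute constant $0<c<1$ with the following property. If $d\ge2$, $n\ge d+4$, and $G$ is a finite abelian group with
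\[
\log|G|\le c\binom{n-2}{d},
\]
then some $d$-dimensional $\Q$-acyclic complex $X$ on $n$ vertices has $H_{d-1}(X)\cong G$. On the other hand, no complex on $n$ vertices has $H_{d-1}(X)_T\cong(\Z/2\Z)^r$ with $r>\binom{n-2}{d}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge2$ and $G\ne0$, and let $\nu$ be the least $n\ge d$ with $\binom nd\ge\log|G|$. Then
\[
(\log(d+1))^{-1/d}(\nu-1)\le T_d(G)\le Q_d(G)\le c^{-1/d}\nu+5 .
\]
So $T_d(G)$ and $Q_d(G)$ are both $\bigl(1+O(\frac{\log\log 3d}{d})\bigr)\nu$, with an absolute implied constant.
\end{corollary}

Since $\nu\le(d!\log|G|)^{1/d}+d$, this answers Newman's question affirmatively. It also gives
\[
T_d(G)\le(1+o_d(1))\,d\,\bigl(e^{-1}(\log|G|)^{1/d}+1\bigr).
\]
As $1/e+1/7<1/(e\log2)$, his conjectured bound holds whenever $\log|G|\ge7^d$. Some restriction on $G$ is necessary for a uniform statement, because $T_d(\Z/2\Z)>d$.

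A factor of order $\log d$ still separates Theorem \ref{main} from \eqref{kalai}. The groups $(\Z/2\Z)^r$ show that it cannot be removed in general. Our second theorem removes it for groups with few generators, and gives an asymptotic formula.

\begin{theorem}\label{sharp}
For every $d\ge2$ there is a constant $\kappa_d>0$ such that
\[
Q_d(G)=(1+o(1))\left(\frac{d!\,\log|G|}{\kappa_d}\right)^{1/d}\qquad\text{as } \frac{r(G)}{\log|G|}\to0 .
\]
Moreover,
\[
\frac12\log\frac{d+1}{e}-O\!\left(\frac{\log d}{\sqrt d}\right)\le\kappa_d\le\frac12\log(d+1).
\]
\end{theorem}

In particular, for fixed $d$ and large $n$, \emph{every} cyclic group of order at most $\exp((\kappa_d-\varepsilon)\binom nd)$ occurs on $n$ vertices. Together, the two theorems and \eqref{kalai} locate the best asymptotic constants on both sides of Newman's theorem:
\[
\liminf_{|G|\to\infty}\frac{T_d(G)^d}{d!\log|G|}=\frac{2+O(1/\log d)}{\log d},
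\qquad
\frac1{\log2}\le\limsup_{|G|\to\infty}\frac{T_d(G)^d}{d!\log|G|}\le\frac1c .
\]
Hence, for large $d$, there is no asymptotic formula for $T_d(G)$ in terms of $|G|$ alone.

\section{Overview of the proof}

We work with matrices throughout. A \emph{presentation} is an integer matrix whose rows are generators and whose columns are relations; it presents its cokernel. Adding a generator, together with one relation expressing it in terms of the old generators, preserves both the group and the property of being square. A square presentation of a finite group is nonsingular, and its transpose presents an isomorphic group.

\begin{definition}
Let $V$ be a finite set, $R\subseteq\binom Vd$ and $C\subseteq\binom V{d+1}$. The submatrix $\partial[R,C]$ of the boundary matrix of the simplex on $V$, with any choice of orientations, is a \emph{$d$-matrix on $V$}. The members of $R$ are called \emph{active}. Thus a column $\tau$ is the relation obtained from $\partial\tau$ by discarding the facets that are not active.
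\end{definition}

The first lemma is essentially Kalai's reduction and duality \cite{Kalai}.

\begin{lemma}\label{cone}
Let $d\ge2$ and $n\ge d+1$. A finite group $G$ is $H_{d-1}$ of a $d$-dimensional $\Q$-acyclic complex on $n$ vertices if and only if it is the cokernel of a square $d$-matrix on $n-1$ vertices. For $n\ge d+4$, this condition is unchanged when $d$ is replaced by $n-2-d$.
\end{lemma}

\begin{proof}
Let $V=\{1,\dots,n-1\}$. Given $(R,C)$, let $X$ be the complex on $V\cup\{0\}$ with complete $(d-1)$-skeleton whose $d$-faces are the members of $C$ and the sets $\sigma\cup\{0\}$ with $\sigma\in\binom Vd\setminus R$. Every $d$-complex with complete $(d-1)$-skeleton arises in this way. The star of $0$ is contractible, and the faces outside it are exactly those in $R\cup C$. So $H_d(X)$ and $H_{d-1}(X)$ are the kernel and cokernel of $\partial[R,C]$, which proves the first claim.

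Orient faces increasingly. If $\tau=\sigma\cup\{v\}$, the incidence signs of $(\sigma,\tau)$ and $(V\setminus\tau,V\setminus\sigma)$ have product $(-1)^{v-1}$, and $v=\sum\tau-\sum\sigma$. So, up to the signs of rows and columns, complementation turns the transpose of a $d$-matrix into an $(n-2-d)$-matrix.
\end{proof}

The heart of Theorem \ref{main} is the next lemma. It stores about $k^2$ binary digits of $G$ in the link of each $(d-2)$-subset of an $l$-set. The difficulty is to connect these pieces at a cost that does not grow with $d$.

\begin{lemma}\label{capacity}
There are absolute constants $k_0\in\mathbb N$ and $c_0>0$ such that, for $d\ge2$, $k\ge k_0$ and $l\ge d-2$, every finite abelian group with $\log|G|\le c_0k^2\binom{l}{d-2}$ is the cokernel of a square $d$-matrix on $k+l$ vertices.
\end{lemma}

We prove this in Sections \ref{initial} and \ref{final}. First we deduce the main theorem and its corollary.

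\begin{proof}[Proof of Theorem \ref{main}]
Put $n'=n-2$. By Lemma \ref{cone} we may assume $2\le d\le n'/2$. If $n'<8k_0$, then for small $c$ only the trivial group qualifies, and the empty matrix presents it. Otherwise let $k=k_0+\lfloor n'/4d\rfloor$ and $l=n-1-k$, so that $n'/4d\le k\le n'/4$. Then
\[
\binom{l}{d-2}\ge\Bigl(1-\frac{2k}{n'}\Bigr)^d\binom{n'}{d-2}\ge e^{-4kd/n'}\binom{n'}{d-2}\ge e^{-2k_0-1}\binom{n'}{d-2},
\]
while $\binom{n'}{d}\le2(n'/d)^2\binom{n'}{d-2}\le32k^2\binom{n'}{d-2}$. Lemmas \ref{cone} and \ref{capacity} now give the first assertion for any $c\le c_0e^{-2k_0-1}/32$.

For the second assertion, let $\partial_d$ be the boundary matrix of a complex $X$ on $n$ vertices. Then $H_{d-1}(X)_T\cong(\coker\partial_d)_T$, and the $2$-rank of this group is $f-\rank_{\F_2}\partial_d$, where $f=\rank_\Q\partial_d\le\binom{n-1}d$. There are at least $f$ faces of dimension $d$, so some vertex lies in at least $(d+1)f/n$ of them. Faces through a common vertex have independent boundaries over every field. Hence the $2$-rank is at most $\binom{n-1}{d}\frac{n-d-1}{n}\le\binom{n-2}{d}$.
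\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $d\le a\le b$ we have $\binom bd\ge(b/a)^d\binom ad$. So Theorem \ref{main} applies with $n=\lceil c^{-1/d}\nu\rceil+4$. By the same inequality, \eqref{kalai} gives $\nu\le\lceil(\log(d+1))^{1/d}T_d(G)\rceil$.
\end{proof}

\section{The Initial Construction}\label{initial}

As in \cite{Newman}, where the idea is credited to Speyer, we reach large integers by repeated doubling. We arrange the computation so that only two generators pass from each step to the next.

\begin{lemma}\label{doubling}
Every finite abelian group $G\ne0$ has a square presentation on generators $x_i,y_i$ $(0\le i\le t)$, with $1\le t\le3\log_2|G|$, of the following form. The relations are $y_0=x_0$, $y_t=0$, and, for each step $i=1,\dots,t$, one of the pairs
\[
\{x_i=x_{i-1},\ y_i=2y_{i-1}\},\qquad\{x_i=x_{i-1},\ y_i=y_{i-1}+x_{i-1}\},\qquad\{y_{i-1}=0,\ y_i=x_i\}.
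\]
\end{lemma}

\begin{proof}
Starting from $y=x$, the binary expansion of $m\ge2$ leads to $y=mx$ in at most $2\log_2m$ steps of the first two kinds. Do this for each cyclic factor of $G$, and put one step of the third kind between consecutive factors.
\end{proof}

If $2y$ is counted as two terms, then each relation has at most three terms, and each generator occurs at most three times. The next lemma turns such relations into faces. Its random choices play the role of the random coloring in \cite{Newman}.

\begin{lemma}\label{routing}
For every $d\ge2$ there is a constant $K(d)$ with the following property. Let $\partial[R,C]$ be a $d$-matrix on $V$, and let $q$ be a positive integer. Let $\mathcal L$ be a list of relations, each a signed sum of one, two or three members of $R$, repetitions allowed. Suppose that each $I\subseteq V$ with $0\le|I|<d$ is contained in at most $q^{d-|I|}$ terms, counted with multiplicity over the whole list.

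Let $W$ be a set of $K(d)q$ new vertices. Then there are sets $R',C'$ of faces, all meeting $W$, such that $|C'|=|R'|+|\mathcal L|$ and the identity on $R$ induces an isomorphism
\[
\coker\partial[R,C]\big/\langle\mathcal L\rangle\cong\coker\partial[R\cup R',C\cup C'].
\]
\end{lemma}

\begin{proof}
Let $W$ consist of $4d+1$ classes of size $2^{5d+3}q$. For each relation $\sum_h\pm\sigma_h$ in turn, we choose a set $N$ with one vertex from each class. The \emph{territory} of the relation consists of the $d$-sets that meet $W$ and lie in some $\sigma_h\cup N$.

We claim that the territories can be made disjoint. Choose $N$ uniformly at random. For $I\subsetneq\sigma_h$ with $|I|=j$, earlier territories contain at most $2^{4d+1}q^{d-j}$ sets $F$ with $F\cap V=I$. Each of these satisfies $F\cap W\subseteq N$ with probability $(2^{5d+3}q)^{-(d-j)}$. There are at most $3\cdot2^d$ sets $I$, so the probability of a collision is at most $3/4$. This proves the claim.

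For disjoint ordered $d$-tuples $a$ and $b$, the \emph{strip} from $a$ to $b$ has rows $(b_1,\dots,b_i,a_{i+1},\dots,a_d)$ for $0\le i\le d$. Its $d$ columns are the unions of consecutive rows. Each column contains exactly two rows of the strip, and it identifies them as oriented simplices.

Split $N$ into three $d$-sets $u_1,u_2,u_3$ and a $(d+1)$-set $\tau$, and let $\tau_1,\tau_2,\tau_3$ be distinct facets of $\tau$. For each term $\sigma_h$, add a strip from $\sigma_h$ to $u_h$ and a strip from $u_h$ to $\tau_h$. This adds $2d$ rows and $2d$ columns per term. Finally add the column $\tau$.

We check that there are no unintended incidences. Old columns contain no new rows. A facet of a new column is either its own $\sigma_h$ or lies in the territory of its own relation, so different relations do not interfere. Within one relation, the active sets inside $\sigma_h\cup u_h$ are exactly the rows of the first strip for $h$. Those inside $u_h\cup\tau_h$ are exactly the rows of the second strip, and those inside $\tau$ are the $\tau_h$ in use.

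Thus the strips eliminate all new generators, and $\tau$ becomes a relation $\sum_h\pm\sigma_h$. Since $d\ge2$, we can order each $\tau_h$ so as to obtain the required sign.
\end{proof}

\section{The Final Construction}\label{final}

Two $s$-sets that differ by one exchange can be connected through their union or through their intersection. Either of these is incident with many other $s$-sets, and we must prevent interference. The same obstacle appears in the construction of long induced paths in the cube \cite{Evdokimov,AK}. We overcome it by using both kinds of connection.

\begin{lemma}\label{tree}
Let $0\le s\le l$. There is a tree of maximum degree at most $3$ on the vertex set $\binom{[l]}{s}$ in which every edge $SS'$ satisfies $|S\triangle S'|=2$. Its edges can be colored with two \emph{low} colors and six \emph{high} colors so that, for each edge $SS'$:
\begin{itemize}
\item if its color is low, no other edge of that color has an endpoint containing $S\cap S'$;
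\item if its color is high, no other edge of that color has an endpoint contained in $S\cup S'$.
\end{itemize}
In particular, edges with a common endpoint have different colors.
\end{lemma}

\begin{proof}
Write sets as binary words. Each word other than $1^s0^{l-s}$ has the form $1^a0^b01Z$ for unique $a,b\ge0$ and a unique word $Z$. Declare its parent to be $1^a0^b10Z$, and give this edge the \emph{type} $(a,b)$. Passing to the parent moves a $1$ to the left, so we obtain a tree. If $b=0$, give the edge the low color $a\bmod2$. If $b\ge1$, give it the high color $(a\bmod3,\ b\bmod2)$.

Suppose a word begins with a maximal run of $\alpha\ge0$ ones, followed by a maximal run of $\beta\ge0$ zeros. It lies on at most one edge of each of the following kinds, and on no others:
\begin{itemize}
\item the edge to its parent, of type $(\alpha,\beta-1)$;
\item an edge to a child, of type $(\alpha-1,0)$;
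\item an edge to a child, of type $(\alpha,\beta)$, present only if $\beta\ge1$ and the word begins with $1^\alpha0^\beta10$.
\end{itemize}
So the degree is at most $3$.

Let $e$ have type $(a,0)$, so that the intersection of its endpoints is $1^a00Z$. The $s$-sets containing this intersection are $1^a01Z$, $1^{a+1}0Z$, and words $1^a00Z'$. By the list above, a low edge other than $e$ at these words has type $(a-1,0)$, $(a+1,0)$ and $(a-1,0)$, respectively. Its color therefore differs from that of $e$.

Let $e$ have type $(a,b)$ with $b\ge1$, so that the union of its endpoints is $1^a0^b11Z$. The table lists the $s$-subsets of this union, together with the only possible type of a high edge other than $e$ at each.
\begin{center}
\begin{tabular}{|l|l|c|}\hline
Element removed & Resulting word & Possible type\\\hline
in $Z$ & $1^a0^b11Z'$ & $(a,b-1)$\\
position $a+b+2$ & $1^a0^b10Z$ & $(a,b-1)$\\
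position $a+b+1$ & $1^a0^{b+1}1Z$ & $(a,b+1)$\\
position $a$ & $1^{a-1}0^{b+1}11Z$ & $(a-1,b)$\\
position $a-1$ & $1^{a-2}010^b11Z$ & $(a-2,1)$\\
position $i\le a-2$ & $1^{i-1}011\cdots$ & none\\\hline
\end{tabular}
\end{center}
None of these types has the color of $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{capacity}]
Let $V=A\sqcup B$ with $|A|=k$ and $|B|=l$. Call the $(d-2)$-subsets of $B$ \emph{cells}. There are $N=\binom l{d-2}$ of them, and we equip them with the colored tree of Lemma \ref{tree}.

Inside $A$, reserve the following disjoint sets, where $q=\lfloor(k-96)/(2+10K(2))\rfloor$:
\begin{itemize}
\item $32$ triangles, four for each color, each with one distinguished edge called a \emph{port};
\item two sets of size $q$, the $q^2$ edges between which form the \emph{grid};
\item a set $W$ of size $10K(2)q$.
\end{itemize}
Put $\lambda=\lfloor q^2/6\rfloor-1$. If $k_0$ is large, then $\lambda\ge1$ and $\lambda$ is at least an absolute constant times $k^2$. For suitable $c_0$ we may therefore assume that $G\ne0$ and that the presentation of Lemma \ref{doubling} has $t\le\lambda N$ steps.

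\emph{Distributing the presentation.} A walk around the tree provides cells $S_1,\dots,S_N$ such that consecutive cells are adjacent, no cell appears more than three times, and no edge is crossed more than twice. Cut the presentation into at most $N$ consecutive nonempty segments of at most $\lambda$ steps each, and assign the $j$th segment to $S_j$. The relations $y_0=x_0$ and $y_t=0$ go with the first and last segments.

At each cut, duplicate the pair $x_i,y_i$, so that both segments have their own copies. Add two relations, called \emph{links}, that identify the copies. The result is still a square presentation of $G$. Each generator is in at most one link, and each tree edge carries at most four links. Give the links on an edge distinct ports of that edge's color. Links at a common cell then have distinct ports.

A cell $S$ holds at most $6(\lambda+1)\le q^2$ generators. Represent each linked generator by the port of its link, with an orientation to be specified below. Represent the other generators by distinct grid edges. The relations of the segments in $S$ have at most $3(q^2+32)\le(10q)^2$ terms, and each vertex lies in at most $3q$ terms. So Lemma \ref{routing}, in dimension $2$ and with parameter $10q$, realizes these relations by a $2$-matrix $\partial[R_S,C_S]$ on $A$. Every member of $C_S$ meets $W$. Every member of $R_S$ is a grid edge, a port used at $S$, or an edge that meets $W$.

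\emph{Assembling the $d$-matrix.} For each cell $S$, take the rows $T\cup S$ with $T\in R_S$ and the columns $T\cup S$ with $T\in C_S$. Orient them by listing $T$ first. For each link, on a tree edge $SS'$ and with port $P$ in the reserved triangle $\Theta$, add the following:
\begin{itemize}
\item if the color is high, the column $P\cup S\cup S'$;
\item if the color is low, the row $\Theta\cup(S\cap S')$ and the columns $\Theta\cup S$ and $\Theta\cup S'$.
\end{itemize}
By Lemma \ref{tree}, different links add different faces. Each link adds one more column than it adds rows, so the matrix is square. It remains to list the active facets of each column. Note that an active set meets $A$ either in an edge or in a reserved triangle.

Consider a column $T\cup S$ with $T\in C_S$. Removing a vertex of $S$ gives an inactive set, because $T$ meets $W$. So this column imposes exactly the relation that $T$ imposes in $\partial[R_S,C_S]$.

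Consider a column $P\cup S\cup S'$. Its active facets have the form $P\cup S''$, where $S''\subseteq S\cup S'$ and a link at $S''$ uses $P$. By Lemma \ref{tree}, these facets are just $P\cup S$ and $P\cup S'$.

Consider a column $\Theta\cup S$. The only edge of $\Theta$ in $R_S$ is $P$. Only one link at $S$ has port $P$, and by Lemma \ref{tree} no other link with port $P$ has its intersection contained in $S$. So the active facets are $P\cup S$ and $\Theta\cup(S\cap S')$. The same holds with $S$ and $S'$ interchanged.

In both the high and the low case, the added faces therefore amount to the relation $[P\cup S]=\pm[P\cup S']$. The sign does not depend on the application of Lemma \ref{routing}, so we may orient the port in $S'$ beforehand to make this relation the required link. The cokernel is then $G$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Fix $d\ge2$ and define
\[
\kappa_d=\lim_{\delta\to0}\ \sup\Bigl\{\log|G|\Big/\binom{Q_d(G)}{d}\ :\ G\ne0,\ r(G)\le\delta\log|G|\Bigr\}.
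\]
Theorem \ref{main} gives $\kappa_d>0$, and \eqref{kalai} gives $\kappa_d\le\frac12\log(d+1)$. The lower bound on $Q_d(G)$ in Theorem \ref{sharp} is immediate from this definition. For the upper bound, we show that copies of one efficient example can be combined to realize any group of small rank, with negligible loss. We use the following packing theorem.

\begin{unnumtheorem}[R\"odl \cite{Rodl} for cliques; Frankl and R\"odl \cite{FR}]
For every fixed $d$-uniform hypergraph $F$ with $e(F)\ge1$ edges, the complete $d$-uniform hypergraph on $n$ vertices contains $(1-o(1))\binom nd/e(F)$ edge-disjoint copies of $F$.
\end{unnumtheorem}

\subsection{Packing copies of one matrix}

The \emph{length} of a relation is the sum of the absolute values of its coefficients. Let $M$ be a presentation, and let $P$ be a set of its rows. A presentation is an \emph{$(L,s)$-extension of $(M,P)$} if it is obtained from a direct sum of at most $L$ copies of $M$ by adding extra generators and extra relations, subject to two conditions. The extra relations involve only extra generators and copies of members of $P$, and their total length is at most $s$.

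\begin{lemma}\label{packing}
Let $0<\eta\le1$, let $M$ be a $d$-matrix on $k\ge d$ vertices, and let $P$ be a set of at most $\eta\binom kd$ of its rows. Suppose that a finite group $G$ is presented by a square $(L,\eta L\binom kd)$-extension of $(M,P)$. If $L$ is large in terms of $d,k,\eta$, then
\[
Q_d(G)\le\bigl(1+O_d(\eta^{1/d})\bigr)\Bigl(d!\,L\binom kd\Bigr)^{1/d}.
\]
\end{lemma}

\begin{proof}
Let $n=\lceil(1+\eta)(d!L\binom kd)^{1/d}\rceil$. By the packing theorem, $[n]$ has $L$ subsets of size $k$, no two of which share $d$ vertices. Place the copies of $M$ on these subsets by independent uniformly random bijections. Their union is a $d$-matrix equal to their direct sum.

Let $I\subseteq[n]$ have size $j$ with $1\le j<d$. The number of copies of members of $P$ that contain $I$ has mean at most $\eta n^{d-j}$. It is a sum of at most $n^{d-j}$ independent variables with values in $[0,\binom kd]$. By Hoeffding's inequality, it exceeds $2\eta n^{d-j}$ with probability at most $\exp(-2\eta^2n/\binom kd^2)$. So we may fix a placement in which it is at most $2\eta n^{d-j}$ for every $I$. For $I=\emptyset$ this bound is automatic.

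Next we simplify the extra relations. Introduce partial sums as new generators, so that each extra relation has at most three terms. If a generator $x$ occurs $u$ times in the extra relations, introduce $x_1,\dots,x_u$ with $x_1=x$ and $x_{i+1}=x_i$, and use $x_i$ for the $i$th occurrence. The presentation remains square. It now has $O(\eta n^d)$ extra generators, each occurring at most three times, and each copy of a member of $P$ occurs at most once in the extra relations.

Take $d$ new vertex classes of size $O_d(\eta^{1/d}n)$, and represent the extra generators by distinct $d$-sets with one vertex in each class. The hypothesis of Lemma \ref{routing} then holds with $q=O_d(\eta^{1/d}n)$. This gives a square $d$-matrix with cokernel $G$ on $(1+O_d(\eta^{1/d}))n$ vertices, and Lemma \ref{cone} finishes the proof.
\end{proof}

\subsection{All cyclic groups from one matrix}

\begin{lemma}\label{chain}
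Let $M$ be a square $d$-matrix with finite cokernel $H\ne0$, and put $w=\sum_pr_p(H)$. There are a matrix $M^-$ obtained from $M$ by deleting columns, a set $P$ of at most $(d+2)w$ rows, and a constant $C=C(M)$ with the following property. For every $m\ge2$, the group $\Z/m\Z$ is presented by a square $(L,(d+3)wL)$-extension of $(M^-,P)$, for some $L$ with
\[
\frac{\log m}{\log|H|}\le L\le\frac{\log m}{\log|H|}+C .
\]
\end{lemma}

\begin{proof}
Let $M$ be $N\times N$. In this proof, \emph{bounded} means bounded in terms of $M$ alone.

\emph{Step 1: a perturbation of $M$.} For each prime $p$ dividing $|H|$, choose a minor of $M$ of order $N-r_p(H)$ that is nonzero modulo $p$. Match the remaining $r_p(H)$ rows with the remaining columns. Over all $p$, this yields a list of positions $(\sigma_i,\tau_i)$ for $0\le i<w$. Let $E_i$ be the corresponding matrix units, let $b=2^w$, and put
\[
F(z)=M+\sum_{i<w}z^{2^i}E_i=\sum_{j=0}^bF_jz^j .
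\]
The polynomial $\det(M+\sum u_iE_i)$ has degree at most one in each $u_i$. Up to sign, its coefficients include $\det M$ and all the chosen minors. The substitution $u_i=z^{2^i}$ keeps its monomials distinct. Hence
\begin{equation}\label{content}
\det F(z)\ne0\text{ in }\F_p[z]\quad\text{for every prime }p.
\end{equation}
Obtain $M^-$ by deleting the columns $\tau_i$. Let $P$ consist of the rows $\sigma_i$ and the active facets of the $\tau_i$.

\emph{Step 2: a chain of copies.} Put $g=bN$ and $h=2g(d+1+g)$, and let $L$ be a multiple of $h$. Let $\mathcal M$ be the $L\times(L+b)$ block matrix with $F_j$ in position $(i,i+j)$, and let $\mathcal R\subseteq\Z^{(L+b)N}$ be its row lattice.

A dependence among the rows modulo $p$ would give a nonzero polynomial vector $y(z)$ with $y(z)F(z)=0$, contradicting \eqref{content}. So $\Z^{(L+b)N}/\mathcal R$ is free of rank $g$. The first $L$ column blocks form a block triangular matrix with diagonal blocks $M$. By the Cauchy--Binet formula, $\mathcal R$ has covolume at least $|H|^L$.

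Call a block index a \emph{cut} if it is congruent to one of $1,\dots,b$ modulo $h$. We claim that every integer vector with bounded entries is congruent modulo $\mathcal R$ to one with bounded entries that is supported on the cut blocks.

To see this, consider a gap between cuts, consisting of the column blocks $jh+b+1,\dots,(j+1)h$. Its nonzero entries lie in the row blocks $jh+1,\dots,(j+1)h$, and the resulting submatrix does not depend on $j$ or $L$. A dependence among its columns modulo $p$ would give a nonzero Laurent polynomial vector $v(z)$ with $F(z)v(z)=0$, again contradicting \eqref{content}. So the rows of this submatrix generate all integer vectors on the gap. The corresponding rows of $\mathcal M$ are supported on the gap and the two neighboring runs of cuts. We can therefore clear each gap with a bounded combination of them, which proves the claim.

\emph{Step 3: completing the chain to a square matrix.} Let $\pi$ be the orthogonal projection onto $\mathcal R^\perp$, and let $\Gamma=\pi(\Z^{(L+b)N})\cong\Z^{(L+b)N}/\mathcal R$. This lattice has rank $g$. Its covolume is the reciprocal of that of $\mathcal R$, hence at most $|H|^{-L}$, and it is generated by vectors of length at most $1$. By \cite[(1.8) and (1.12)]{LLL}, a reduced basis $\beta_1,\dots,\beta_g$ of $\Gamma$ satisfies
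\[
|\beta_i|\le C_0,\qquad\prod_i|\beta_i|\le C_0|H|^{-L},\qquad\text{where }C_0=2^{g^2}.
\]
Take $L$ with $|H|^L>C_0m$, and let $B_i=\lceil1/|\beta_i|\rceil$. Then $\prod B_i>m$, so we can write $m=\sum_ia_iB_1\cdots B_{i-1}$ with $0\le a_i<B_i$. The vectors
\[
\gamma_i=B_i\beta_i-\beta_{i+1}\quad(1\le i<g),\qquad\gamma_g=\sum_ia_i\beta_i
\]
have bounded length, and $\Gamma/\langle\gamma_1,\dots,\gamma_g\rangle\cong\Z/m\Z$.

Each $\gamma_i$ has an integer preimage under $\pi$ that differs from $\gamma_i$ by a combination of rows of $\mathcal M$ with coefficients in $[0,1)$. The columns of $\mathcal M$ have length at most $d+1+w$ as relations, so this preimage has bounded entries. By Step 2, we may replace it by a preimage that is supported on the cuts and has entries of absolute value at most some $C_1=C_1(M)$. Append these $g$ vectors to $\mathcal M$ as rows. The result is a square presentation of $\Z/m\Z$.

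\emph{Step 4: counting terms.} Each diagonal block whose index is not a cut contains a copy of $M^-$, and the columns of this copy have no other nonzero entries. Regard all remaining rows and columns as extra. Extra relations then meet the copies of $M^-$ only in copies of $P$.

The entries of the appended rows may be large, so we precompute them, as in Brauer's method for addition chains \cite{Brauer}. For each appended generator $x$, introduce $x_1,\dots,x_{C_1}$ with $x_1=x$ and $x_{j+1}=x_j+x$. Replace each nonzero term $ax$ in the cut columns by $\pm x_{|a|}$.

The matrices $E_i$ contribute $wL$ to the total length of the extra relations. The entries of $M$ in the deleted columns contribute at most $(d+1)wL$. There are $(L/h+1)g$ cut columns, each with at most $d+1+g$ further terms. So the total length is at most
\[
(d+2)wL+(L/h+1)g(d+1+g)+3gC_1 .
\]
By the choice of $h$, this is at most $(d+3)wL$ once $L$ exceeds a bounded threshold. The least multiple $L$ of $h$ that exceeds this threshold and satisfies $|H|^L>C_0m$ has the required size.
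\end{proof}

\subsection{The asymptotic formula}

Let $0<\varepsilon<1/2$, and let $\delta>0$ be small in terms of $\varepsilon$ and $d$. Choose $H\ne0$ with $r(H)\le\delta\log|H|$ and $\log|H|\ge(1-\varepsilon)\kappa_d\binom kd$, where $k=Q_d(H)-1$. By Lemma \ref{cone}, $H$ is the cokernel of a square $d$-matrix $M$ on $k$ vertices.

Split the primes at $\delta^{-1/2}$. Since $r_p(H)\le r(H)$ and $\prod_pp^{r_p(H)}\le|H|$, we get
\[
w=\sum_pr_p(H)\le\Bigl(\delta^{1/2}+\frac{2}{\log(1/\delta)}\Bigr)\log|H| .
\]
By \eqref{kalai}, we therefore have $(d+3)w\le\varepsilon\binom kd$ if $\delta$ is small enough.

Now keep $M$ fixed and let $r(G)/\log|G|\to0$, which forces $|G|\to\infty$. Write $G$ as a sum of $r(G)$ cyclic groups, apply Lemma \ref{chain} to each, and take the direct sum of the presentations. We obtain a square $(L,\varepsilon L\binom kd)$-extension of $(M^-,P)$ that presents $G$, with
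\[
L=\frac{\log|G|}{\log|H|}+O_M(r(G))=(1+o(1))\frac{\log|G|}{\log|H|}.
\]
Lemma \ref{packing} gives $Q_d(G)\le(1+O_d(\varepsilon^{1/d})+o(1))(d!\log|G|/\kappa_d)^{1/d}$. Since $\varepsilon$ is arbitrary, the asymptotic formula follows.

\subsection{The size of $\kappa_d$}

It remains to produce large torsion with few generators. We use a periodic, multipartite relative of the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR}. Let $D=d+1$. Let $Z=(z_{ij})$ be a $D\times D$ matrix whose entries are independent and uniform on the unit circle, and put $\mu=\E\log|\det Z|$. The next two lemmas, with $D!\ge(D/e)^D$, complete the proof of Theorem \ref{sharp}.

\begin{lemma}
We have $\kappa_d\ge\mu/D$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. For an integer $D\times D$ matrix $x$, write $x_l$ for its $l$th row and $\Sigma x$ for the sum of its rows. On the vertex set $[D]\times\Z^D\times\Z^D$, define the faces
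\[
\tau(j,x)=\{(l,x_l,\Sigma x+e_j):l\in[D]\},\qquad\sigma(i,y)=\{(l,y_l,\Sigma y):l\ne i\}.
\]
Each face determines its parameters. The facets of $\tau(j,x)$ are the faces $\sigma(i,x+E_{ij})$ for $i\in[D]$, where $E_{ij}$ is a matrix unit.

Let $A$ be the $d$-matrix with columns $\tau(j,x)$ for $x\in[t]^{D\times D}$ and rows $\sigma(i,y)$ for $y\in[t+1]^{D\times D}$. It has $N=Dt^{D^2}$ columns and $N'=D(t+1)^{D^2}$ rows, and every facet of every column is active. Identify $\tau(j,x)$ with the vector-valued monomial $z^xe_j$, and $\sigma(i,y)$ with $(-1)^{i-1}z^ye_i$. Then $A$ is multiplication by $Z$. As $\det Z$ is a nonzero polynomial modulo every prime, $A$ has rank $N$ modulo every prime.

We now use the usual argument for Szeg\H o's inequality. View an orthonormal eigenbasis $f_1,\dots,f_N$ of $A^TA$ inside the $L^2$ space of $\mathbb C^D$-valued functions on the torus. By Jensen's inequality,
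\[
\log\det A^TA=\sum_a\log\langle Z^*Zf_a,f_a\rangle\ge\sum_a\langle\log(Z^*Z)f_a,f_a\rangle=t^{D^2}\,\E\operatorname{tr}\log(Z^*Z)=\frac{2\mu N}{D}.
\]
The second equality follows by computing the trace in the monomial basis. By Cauchy--Binet, some $N\times N$ submatrix $M$ of $A$ satisfies
\[
\log|\det M|\ge\frac{\mu N}{D}-\frac12\log\binom{N'}{N}=\Bigl(\frac\mu D-o(1)\Bigr)N'\qquad(t\to\infty).
\]
Only $N'-N$ rows were deleted, so $r(\coker M)\le N'-N=o(N')$.

Fix $t$, and apply the packing theorem to the hypergraph formed by all $N'$ rows of $A$. It places $(1-o(1))\binom nd/N'$ copies of $M$ on $n$ vertices. The facets of the columns of each copy belong to that copy of the hypergraph, so the union is a $d$-matrix equal to the direct sum of the copies. Apply Lemma \ref{cone}, and let first $n$ and then $t$ tend to infinity.
\end{proof}

\begin{lemma}
We have $2\mu\ge\log D!-O(\sqrt D\log D)$.
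\end{lemma}

\begin{proof}
Let $v$ be the $i$th column of $Z$, and let $\Pi$ be the orthogonal projection onto the complement of the span of the later columns. Almost surely $\Pi$ has rank $i$. Put $Y_i=|\Pi v|^2/i$, so that $|\det Z|^2=D!\prod_iY_i$. Condition on $\Pi$, which is independent of $v$. Then
\[
\E Y_i=1,\qquad\operatorname{Var}Y_i=i^{-2}\sum_{j\ne l}|\Pi_{jl}|^2\le1/i .
\]
Choose $j$ with $\Pi_{jj}\ge i/D$. Since $|\Pi v|^2\ge|(\Pi v)_j|^2/\Pi_{jj}$, we have $Y_i\ge|v_j+\xi|^2/D$ for some $\xi$ independent of $v_j$. The negative part of $\log|v_j+\xi|$ has bounded second moment, uniformly in $\xi\in\mathbb C$. So the negative part of $\log Y_i$ has $L^2$ norm $O(\log D)$.

On the event $Y_i\ge1/2$ we have $\log Y_i\ge-2|Y_i-1|$. The complementary event has probability at most $4/i$ by Chebyshev's inequality. Applying Cauchy--Schwarz on each event gives $\E\log Y_i\ge-O(i^{-1/2}\log D)$. Now sum over $i$.
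\end{proof}

\section{A remark about homotopy types}

Let $h(n)$ be the number of homotopy types of simplicial complexes on $n$ vertices. Confirming a conjecture of Kalai, Newman \cite{Homotopy} proved that $h(n)\ge2^{2^{0.02n}}$ for large $n$. His conjecture on $C_d$ was aimed at showing that $\log_2\log_2h(n)\sim n$. Theorem \ref{main} gives more than this.

\begin{corollary}
We have $\log h(n)=\Theta(2^n/\sqrt n)$.
\end{corollary}

\begin{proof}
Take $d=\lfloor n/2\rfloor-1$. Every cyclic group of order at most $\exp(c\binom{n-2}{d})$ occurs as $H_{d-1}$ on $n$ vertices, and different groups give different homotopy types. Conversely, Kleitman \cite{Kleitman} showed that there are at most $2^{(1+o(1))\binom n{\lfloor n/2\rfloor}}$ simplicial complexes on $[n]$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{sharp} concerns fixed $d$, and its gain of $\log d$ cannot persist over the whole range of Theorem \ref{main}. Indeed, $H_{d-1}(X)_T$ depends only on the set of $d$-faces of $X$, so at most $2^{\binom n{d+1}}$ groups occur on $n$ vertices. When $d/n$ is bounded away from $0$ and $1$, we have $\binom n{d+1}=O(\binom{n-2}{d})$. In that range, Theorem \ref{main} is optimal up to the value of $c$ even for cyclic groups.

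We have not determined $\kappa_d$ exactly. Also, the existence of the limit in Theorem \ref{sharp} is proved only for $Q_d$. For $T_d$ on the same groups, we obtain upper and lower bounds whose ratio is $1+O(1/(d\log d))$.

\begin{question}
Does $\kappa_d-\frac12\log(d/e)$ tend to $0$? Is $T_d(\Z/m\Z)\sim Q_d(\Z/m\Z)$ as $m\to\infty$?
\end{question}

We made no attempt to optimize $c$, and the value given by the proof is very small.

\begin{question}
What is the best constant in Theorem \ref{main} as $d$ and $n-d$ tend to infinity? Is $\log_2h(n)\sim\binom n{\lfloor n/2\rfloor}$?
\end{question}

\end{document}
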